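\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title{Sharp Two-Order RIP Bounds for Sparse Signal\\ and Low-Rank Matrix Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the sharp restricted isometry threshold for $\ell_1$ and nuclear norm minimization when the lower and upper isometry bounds are imposed at two arbitrary orders. The known sharp bounds on $\delta_{tk}$ are the case of equal orders. In particular, in the condition $\delta_k<1/3$ of Cai and Zhang, the upper bound is needed only at order $2\lceil k/4\rceil$, and asymptotically no smaller order suffices. Recovery is stable in the noisy case. The same technique gives the sharp bound on $\delta_{tk}$ for $\ell_q$ and Schatten-$q$ minimization, for every $0<q\le1$ and every $t>0$.
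\end{abstract}

\section{Introduction}

Compressed sensing and affine rank minimization ask for a sparse vector $\beta\in\R^p$, or a low-rank matrix $X\in\R^{m\times n}$, given the observations
\[
y=A\beta+z\qquad\text{or}\qquad y=\M(X)+z .
\]
The matrix $A$ and the linear map $\M$ are known, and $z$ is noise. The standard estimators are
\begin{align}
\hat\beta&=\arg\min_\beta\{\|\beta\|_1:\ \|A\beta-y\|_2\le\eta\},\label{eq:l1}\\
X_*&=\arg\min_X\{\|X\|_*:\ \|\M(X)-y\|_2\le\eta\},\label{eq:nuc}
\end{align}
where $\|\cdot\|_*$ is the nuclear norm, and $\eta=0$ in the noiseless case.

The restricted isometry property (RIP) of Cand\`es and Tao \cite{CT} consists of two inequalities, which we keep apart. Let $L_s^A$ and $U_s^A$ be the best constants such that
\[
L_s^A\|v\|_2^2\le\|Av\|_2^2\le U_s^A\|v\|_2^2
\]
for all $s$-sparse $v$, that is, all $v$ with at most $s$ nonzero entries. The usual constant is $\delta_s^A=\max\{1-L_s^A,\,U_s^A-1\}$. Define $L_s^\M$, $U_s^\M$ and $\delta_s^\M$ in the same way, using matrices of rank at most $s$ and the Frobenius norm.

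Cai and Zhang \cite{CZ13} proved that, for $k\ge2$, the condition $\delta_k<1/3$ is sufficient and sharp for recovering $k$-sparse signals and matrices of rank at most $k$. The sharp bound is now known at every single order $tk$:
\begin{equation}\label{eq:known}
\delta_{tk}<\frac{t}{4-t}\quad(0<t\le4/3),\qquad \delta_{tk}<\sqrt{\frac{t-1}{t}}\quad(t\ge4/3).
\end{equation}
The second bound is due to Cai and Zhang \cite{CZ14}. They conjectured the first, and Zhang and Li \cite{ZL18} proved it. R.~Y.~Zhang \cite{RYZ} has recently obtained the same thresholds for the LASSO. Asymmetric isometry constants were studied in \cite{FL,BCT,EGC}; at a single order, the asymmetric form of \eqref{eq:known} follows by rescaling $A$.

Conditions that use different orders for the two inequalities are also classical. The condition $\delta_{3k}+3\delta_{4k}<2$ of Cand\`es, Romberg and Tao \cite{CRT} is used through $U_{3k}<3L_{4k}$. Bickel, Ritov and Tsybakov \cite{BRT} use $U_j<(j/k)L_{k+j}$ with $j\ge k$. To our knowledge, the sharp form of such conditions has not been determined.

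The main goal of this paper is to determine it for all pairs of orders. We give an explicit variational formula for a function $\kappa(t,\tau)$ such that, up to rounding of the orders,
\[
U_{\tau k}<\kappa(t,\tau)\,L_{tk}
\]
guarantees exact and stable recovery, and no larger constant does so for all $k$. The diagonal $\tau=t$ is \eqref{eq:known}. Two cases off the diagonal are particularly simple. First, for every $k\ge2$ it suffices that
\begin{equation}\label{eq:half}
U_{2\lceil k/4\rceil}<2L_k .
\end{equation}
Thus the theorem of \cite{CZ13} holds, with the same constant $1/3$, when the upper inequality is assumed only at about half the order. The constant $2$ cannot be raised, and the order cannot be lowered to $\tau k$ for any $\tau<1/2$. Second, it suffices that
\begin{equation}\label{eq:four}
U_j<(1+4j/k)\,L_{k+j},
\end{equation}
and this is sharp for each fixed $k$ and $j\ge k/2$. For example, the best constant in the condition $U_{3k}<3L_{4k}$ is $13$ in place of $3$.

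Our technique also applies to $\ell_q$ minimization with $0<q<1$. Zhang and Li \cite{ZL19} found the sharp bound on $\delta_{2k}$ for that method. We obtain it at every order.

Section \ref{sec:notation} fixes notation. Section \ref{sec:main} introduces a Sampling Lemma and states the results for signals and for matrices. Section \ref{sec:lq} treats $\ell_q$ minimization, and Section \ref{sec:proofs} contains the proofs.

\section{Notations and Preliminaries}\label{sec:notation}

The vector $v_{\max(k)}$ keeps the $k$ entries of $v$ that are largest in magnitude, and $v_{-\max(k)}=v-v_{\max(k)}$. For a matrix with singular values $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$, the matrices $X_{\max(r)}$ and $X_{-\max(r)}$ come from splitting the singular value decomposition in the same way. The standard basis vectors are $e_i$. A quadratic form $Q(\cdot)$ has symmetric bilinear form $Q(\cdot,\cdot)$, and $\preceq$ is the semidefinite order. We always assume $k\le p$ and $r\le\min(m,n)$. Note that $U_{s'}\ge U_1\ge L_1\ge L_s$ for all $s,s'\ge1$.

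A method \emph{recovers} a signal if that signal is its unique minimizer in the noiseless case. We will use the following inequality, valid for $0<q\le1$ and matrices of the same size:
\begin{equation}\label{eq:mirsky}
\sum_i|\sigma_i(X)^q-\sigma_i(H)^q|\le\sum_i\sigma_i(X+H)^q .
\end{equation}
For $q=1$ this is Mirsky's inequality; for $q<1$ see \cite{YS,Fou}. Applied to diagonal matrices, it gives the same statement for the ordered magnitudes of vectors.

We now define the threshold. Given $t,\tau>0$, call numbers $a,a',b,b'\ge0$ and $0\le\omega<1$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\frac{a^2}{a^2+\omega}+\frac{b^2}{1-\omega}\le t,\qquad
\frac{a'^2}{a'^2+\omega}+\frac{b'^2}{1-\omega}\le\tau,\qquad
b'\le b,\qquad a-a'\le b+b',
\end{equation}
with the convention $0/0=0$. Set
\[
\kappa(t,\tau)=\sup\Big\{\frac{1+a^2}{1+a'^2}:\ (a,a',b,b',\omega)\text{ is admissible}\Big\}.
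\]
Since $a\le a'+2\sqrt t$, we have $1\le\kappa(t,\tau)<\infty$.

\begin{Proposition}\label{prop:kappa}
The threshold has the following closed forms.
\begin{enumerate}
\item[(i)] If $t<2$, then $\kappa(t,\tau)\le 2/(2-t)$. Equality holds if and only if $t\le4/3$ and $\tau\ge t(2-t)/(6-4t)$.
\item[(ii)] If $\tau\ge t\ge4/3$, then $\kappa(t,\tau)=(\sqrt t+\sqrt{t-1})^2$.
\item[(iii)] If $\tau\le t-1$ and $t-1+\sqrt{\tau(t-1)}\ge1$, then $\kappa(t,\tau)=1+(\sqrt{t-1}+\sqrt\tau)^2$.
\end{enumerate}
\end{Proposition}

By (i) and (ii), the inequality $(1+\delta)/(1-\delta)<\kappa(t,t)$ is exactly \eqref{eq:known}.

\section{Sharp Two-Order Conditions for Sparse Signal and Low-Rank Matrix Recovery}\label{sec:main}

\subsection{Sampling Lemma}

The polytope lemma of \cite{CZ14} writes a vector with small entries as an average of sparse vectors. To work with two orders we need two such averages, at different sparsity levels, whose covariances can be compared.

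\begin{Lemma}[Sampling Lemma]\label{lem:sample}
Let $g$ be a nonnegative vector with $R=\|g\|_1>0$.
\begin{enumerate}
\item[(i)] Let $l$ be a positive integer with $\|g\|_\infty\le R/l$. There is a random set $S$ of exactly $l$ indices with $\mathbb P(i\in S)=\pi_i:=lg_i/R$ such that, for some numbers $c_{ij}\ge0$,
\[
\Cov(\mathbf 1_S)=\sum_{i<j}c_{ij}(e_i-e_j)(e_i-e_j)^T\preceq\diag(\pi).
\]
\item[(ii)] Let $1\le l'\le l$ be integers with $\|g\|_\infty\le R/l'$. There are nonnegative random vectors $u,u'$ with mean $g$ such that $u$ is $l$-sparse with $\|u\|_1=R$, $u'$ has exactly $l'$ nonzero entries, all equal to $R/l'$, and
\[
l\,\Cov(u)\preceq l'\,\Cov(u').
\]
\end{enumerate}
\end{Lemma}

Part (i) collects standard properties of determinantal sampling \cite{Lyons,LM}. Its semidefinite inequality says that the design is no worse than sampling with replacement, a familiar property in survey sampling \cite{Gabler}. Part (ii) is what links the two orders.

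\subsection{Sparse signal recovery}

We begin with the noiseless case. Condition (C3) below is the general one. Conditions (C1) and (C2) are explicit versions that treat the integer orders more precisely.

\begin{Theorem}\label{th:main}
Let $k,s,s'$ be positive integers, and write $L=L_s^A$ and $U=U_{s'}^A$. Suppose that one of the following holds.
\begin{enumerate}
\item[(C1)] $2\le s\le \dfrac{4k}{3}$, \ $s'\ge\min\Big\{s,\ \lceil s/4\rceil+\Big\lceil\dfrac{k\lceil s/4\rceil}{3k-2s}\Big\rceil\Big\}$, \ and \ $U<\dfrac{2k}{2k-s}\,L$.
\item[(C2)] $s'\le s-k$ \ and \ $U<\Big(1+\dfrac{(\sqrt{s-k}+\sqrt{s'})^2}{k}\Big)L$.
\item[(C3)] For some $t,\tau>0$, we have $s\ge tk+1$, $s'\ge\tau k+1$ and $U<\kappa(t,\tau)L$.
\end{enumerate}
Then \eqref{eq:l1} recovers every $k$-sparse signal.
\end{Theorem}

Taking $s=k$ in (C1) gives \eqref{eq:half}, and taking $s'=s-k$ in (C2) gives \eqref{eq:four}. Since $s'=s$ is always allowed, (C1) contains the first bound in \eqref{eq:known} for every integer order $s\ge2$. The next theorem shows that the constants are sharp.

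\begin{Theorem}\label{th:sharp}
Let $\varepsilon>0$. In each case below there is a matrix $A$ with the stated property for which \eqref{eq:l1} fails to recover some $k$-sparse signal.
\begin{enumerate}
\item[(i)] For all $k,s,s'$ as in (C1): $L_s^A>0$ and $U_{s'}^A=\frac{2k}{2k-s}L_s^A$.
\item[(ii)] For all $k,s,s'$ with $1\le s'\le s-k$ and $s-k+\sqrt{s'(s-k)}\ge k$:
\[
U_{s'}^A<\big(1+(\sqrt{s-k}+\sqrt{s'})^2/k+\varepsilon\big)L_s^A .
\]
\item[(iii)] For all $t,\tau>0$ and all sufficiently large $k$:
\[
U^A_{\lceil\tau k\rceil+1}<(\kappa(t,\tau)+\varepsilon)\,L^A_{\lceil tk\rceil+1}.
\]
\end{enumerate}
\end{Theorem}

The example for (i) is that of \cite{CZ13}. Part (iii) is asymptotic in $k$, as is the sharpness statement in \cite{CZ14}. By Proposition \ref{prop:kappa}(i), $\kappa(1,\tau)<2$ for every $\tau<1/2$. Hence (iii) shows that the order in \eqref{eq:half} is asymptotically the smallest possible.

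\begin{Remark}{\rm
Condition \eqref{eq:half} covers matrices that satisfy \eqref{eq:known} at no order and under no rescaling. Let $4$ divide $k$, let $N=5k/2$, and let $J$ be the $N\times N$ matrix of ones. Take
\[
A^TA=\Big(I-\frac1NJ\Big)\oplus\Big(I+\frac{3}{8k}J\Big).
\]
For $s=tk<N$ we have $L_s=1-2t/5$ and $U_s=1+3t/8$, while $L_s=0$ for $s\ge N$. So $U_{k/2}/L_k=95/48<2$. On the other hand, $U_s/L_s>2/(2-t)$ for $t\le4/3$. For $4/3\le t<5/2$ we have $U_s/L_s>9t/2-3\ge\kappa(t,t)$. Here the first inequality is $1.8t^2-5.325t+4>0$, and the second is the tangent bound at $4/3$ for the concave function $(\sqrt t+\sqrt{t-1})^2$.
}\end{Remark}

The same conditions handle noise, and signals that are only approximately sparse.

\begin{Theorem}\label{th:noisy}
Assume one of (C1)--(C3). There are constants $0\le\theta<1$ and $C$ such that, for all $\beta\in\R^p$ and $\|z\|_2\le\varepsilon\le\eta$, every minimizer of \eqref{eq:l1} satisfies
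\begin{equation}\label{eq:noisy}
\|\hat\beta-\beta\|_2\le\frac{\sqrt2\,C}{1-\theta}(\varepsilon+\eta)+\Big(1+\frac{2\sqrt2\,\theta}{1-\theta}\Big)\frac{\|\beta_{-\max(k)}\|_1}{\sqrt k}.
\end{equation}
The constants depend only on $L$, $U$, $s/k$, $s'/k$ and, in case (C3), on $t$ and $\tau$.
\end{Theorem}

\subsection{Low-rank matrix recovery}

The thresholds for matrices are the same.

\begin{Theorem}\label{th:matrix}
Suppose one of (C1)--(C3) holds with $k=r$, $L=L_s^\M$ and $U=U_{s'}^\M$. Then \eqref{eq:nuc} recovers every matrix of rank at most $r$. For arbitrary $X$ and $\|z\|_2\le\varepsilon\le\eta$, the bound \eqref{eq:noisy} holds with $\|X_*-X\|_F$ on the left and $\|X_{-\max(r)}\|_*$ in place of $\|\beta_{-\max(k)}\|_1$.
\end{Theorem}

\begin{Theorem}\label{th:matrixsharp}
In each case of Theorem \ref{th:sharp}, with $k=r$, there is a linear map $\M$ with the stated property for which \eqref{eq:nuc} fails to recover some matrix of rank $r$.
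\end{Theorem}

\section{$\ell_q$ Minimization and RIP Conditions on $\delta_{tk}^A$ and $\delta_{tr}^\M$}\label{sec:lq}

Let $0<q\le1$. The $\ell_q$ and Schatten-$q$ methods replace the objectives in \eqref{eq:l1} and \eqref{eq:nuc} by $\sum_i|\beta_i|^q$ and $\sum_i\sigma_i(X)^q$. Define
\[
\rho_q(t)=\begin{cases}t/2,&0<t\le4/3,\\[1ex]
\displaystyle\min_{0<\alpha\le1}\frac{1+(t-1)\alpha^2}{1+\alpha^{2-q}},&t>4/3,\end{cases}
\qquad\quad \delta_q^*(t)=\frac{\rho_q(t)}{2-\rho_q(t)}.
\]
The quotient tends to $1$ from below as $\alpha\to0$. Hence the minimum is attained and $\rho_q(t)<1$.

\begin{Theorem}\label{th:lq}
Let $k\ge1$ and $s\ge2$ be integers. If $\delta_s^A<\delta_q^*(s/k)$, then $\ell_q$ minimization recovers every $k$-sparse signal. Conversely, for all $t,\varepsilon>0$ and all sufficiently large $k$, there is a matrix with $\delta^A_{\lceil tk\rceil}<\delta_q^*(t)+\varepsilon$ for which it does not. Both statements also hold for Schatten-$q$ minimization and matrices of rank at most $k$.
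\end{Theorem}

At $q=1$ this is \eqref{eq:known}, and at $t=2$ it is the bound of Zhang and Li \cite{ZL19}. Orders $1<t\le2$ were studied by Chen and Wan \cite{CW}. The contribution of Theorem \ref{th:lq} is the range $t>2$, where we know of no earlier sharp bound for $q<1$. In that range Song and Xia \cite{SX} gave the sufficient condition $\delta_{tk}<(1+(t-1)^{1-2/q})^{-1/2}$. For $q=1/2$ and $t=3$ their bound is about $0.943$, while the sharp value is about $0.975$.

\section{Proofs}\label{sec:proofs}

We first prove the sufficiency results and then construct the counterexamples. The Sampling Lemma and two auxiliary lemmas are proved in Section \ref{sec:lemmas}.

\subsection{Proof of Theorems \ref{th:main}, \ref{th:noisy} and \ref{th:matrix}}

Let $0<L\le L_s^A$ and $U\ge U_{s'}^A$ be any numbers satisfying one of (C1)--(C3). We will find $\theta<1$ and $C$ such that
\begin{equation}\label{eq:nsp}
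\|h_{\max(k)}\|_2\le\theta\,\frac{\|h_{-\max(k)}\|_1}{\sqrt k}+C\|Ah\|_2\qquad\text{for all }h\in\R^p .
\end{equation}
After a signed permutation of the columns of $A$, we may assume $h\ne0$ and $h_1\ge h_2\ge\dots\ge0$. The quadratic forms
\[
Q_L(v)=\|Av\|_2^2-L\|v\|_2^2,\qquad Q_U(v)=U\|v\|_2^2-\|Av\|_2^2
\]
are nonnegative on $s$-sparse and on $s'$-sparse vectors respectively. Splitting a vector into $s'$-sparse blocks and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:blocks}
\|Av\|_2^2\le\lceil N/s'\rceil\,U\|v\|_2^2\qquad\text{for $N$-sparse }v .
\end{equation}

As in \cite{ZL18}, we average over subsets of the $k$ leading entries. List $h_1e_1,\dots,h_ke_k$ in uniformly random order as $\xi_1,\dots,\xi_k$, and put $S_i=\xi_1+\dots+\xi_i$. For $k\ge2$ and a quadratic form $Q$, let $P_Q=\frac k2\E Q(\xi_1-\xi_2)$. Exchangeability gives $\E Q(S_i)=iP_Q/k+i^2\,\E Q(\xi_1,\xi_2)$. Comparing with the case $i=k$, we get
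\begin{equation}\label{eq:head}
\E Q(S_i)=\frac{i^2}{k^2}\,Q(h_{\max(k)})+\frac ik\Big(1-\frac ik\Big)P_Q .
\end{equation}

\medskip\noindent\textbf{1. Proof of \eqref{eq:nsp} under (C1).}
Here $k\ge2$ and $s'\ge2$. Put
\[
t=s/k,\qquad f=h_{\max(k)},\qquad g=h-f,\qquad M=\max\{\|f\|_2,\ \|g\|_1/\sqrt k\},\qquad\alpha=M/\sqrt k .
\]
Then $\|g\|_\infty\le\alpha$ and $\|g\|_1\le k\alpha$. Append to $g$ a further $k$ auxiliary coordinates, each equal to $\alpha-\|g\|_1/k$. Apply Lemma \ref{lem:sample}(i) to the longer vector with $l=k$, and list the selected indices in uniformly random order, independently of the $\xi_i$. Let $\zeta_j=\alpha e_i$ if the $j$th index is an original index $i$, and $\zeta_j=0$ if it is auxiliary. The $\zeta_j$ are exchangeable, have disjoint supports inside that of $g$, and have mean $g/k$.

Put $T_j=\zeta_1+\dots+\zeta_j$ and $P'_Q=\frac12\E Q(\zeta_1-\zeta_2)$. Then
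\begin{equation}\label{eq:tail}
\E Q(T_j)=jP'_Q+j^2\,\E Q(\zeta_1,\zeta_2),\qquad \E Q(S_i,T_j)=\frac{ij}{k^2}\,Q(f,g).
\end{equation}
Let $J\in\{\lfloor s/4\rfloor,\lceil s/4\rceil\}$ be an independent random integer with mean $s/4$, and let $m_2=\E J^2$. Define
\[
j'=\lceil s/4\rceil,\qquad i'=\min\Big\{s-j',\ \Big\lceil\frac{kj'}{3k-2s}\Big\rceil\Big\},\qquad
Z=S_{s-J}+T_J,\qquad W=\frac{S_{i'}}{i'}-\frac{T_{j'}}{j'} .
\]
All the subscripts are at most $k$, because $3s/4\le k$. The vector $Z$ is $s$-sparse and $W$ is $s'$-sparse. We have $\E(s-J)^2=s^2/2+m_2$ and $\E[(s-J)J]=s^2/4-m_2$. So \eqref{eq:head} and \eqref{eq:tail} give the identity
\begin{equation}\label{eq:identity}
\E Q(Z)=m_2\,\E Q(W)+\frac{t^2}{2}\,Q(f,h)+\frac{\lambda_1}{k}P_Q+\lambda_2P'_Q,
\end{equation}
where
\[
\lambda_1=\frac{s(3k-2s)}{4k}-\frac{m_2}{i'},\qquad \lambda_2=\frac s4-\frac{m_2}{j'} .
\]

We claim that $\lambda_1,\lambda_2\ge0$. Since $m_2\le j's/4$, this is clear for $\lambda_2$, and for $\lambda_1$ when $i'\ge kj'/(3k-2s)$. The remaining case is $i'=s-j'$. Let $c\in\{0,1,2,3\}$ be the residue of $s$ modulo $4$, so that $m_2=(s^2+c(4-c))/16$. The integer $4k-3s$ is nonnegative and congruent to $c$. Hence $4k\ge3s+c$ and
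\[
\frac{s(3k-2s)}{4k}\ge\frac{s(s+3c)}{4(3s+c)} .
\]
If $c=0$, the right side is $s/12=m_2/i'$. If $c\ge1$, then $i'=(3s+c-4)/4$, and the right side is at least $m_2/i'$ exactly when
\[
(9c-4)s^2\ge c(4-c)(6s+c).
\]
This holds in the smallest cases $(c,s)=(1,5),(2,2),(3,3)$, and therefore for all larger $s$. The claim follows.

Now take $Q=Q_U$ in \eqref{eq:identity}. The terms $\E Q(W)$, $P_Q$ and $P'_Q$ are nonnegative. Also $Q_U(Z)\le(U-L)\|Z\|_2^2$ and $\E\|Z\|_2^2\le\frac{3t}{4}\|f\|_2^2+\frac s4\alpha^2\le tM^2$. Therefore
\[
\frac{t^2}{2}\big(U\|f\|_2^2-\langle Af,Ah\rangle\big)\le(U-L)\,tM^2 .
\]
Let $\theta^2=2(1-L/U)/t$, which is less than $1$ by (C1), and let $C_0=\sqrt{\lceil k/s'\rceil/U}$. By \eqref{eq:blocks},
\[
\|f\|_2^2\le\theta^2M^2+C_0\|f\|_2\|Ah\|_2,\qquad\text{so}\qquad\|f\|_2\le\theta M+C_0\|Ah\|_2 .
\]
For either possible value of $M$, this gives \eqref{eq:nsp} with $C=C_0/(1-\theta)$.

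\medskip\noindent\textbf{2. Proof of \eqref{eq:nsp} under (C2) or (C3).}
We first choose numbers $a>a'\ge0$ and $0\le\omega<1$, and integers $1\le i\le k$, $0\le i'\le k$ and $1\le j'\le j$, such that
\begin{gather}
i+j\le s,\qquad i'+j'\le s',\qquad \Delta:=L(1+a^2)-U(1+a'^2)>0,\notag\\
a^2\Big(\frac ki-1\Big)\le\omega,\qquad a'^2\Big(\frac k{i'}-1\Big)\le\omega,\qquad a-a'\le\sqrt{\frac{1-\omega}{k}}\,\big(\sqrt j+\sqrt{j'}\big).\label{eq:param}
\end{gather}
We allow $i'=0$ only when $a'=0$. In that case every term with the factor $a'$ is read as zero.

Under (C2), take $\omega=a'=i'=0$, $i=k$, $j=s-k$, $j'=s'$ and $a=(\sqrt j+\sqrt{j'})/\sqrt k$. Under (C3), take admissible numbers with $\Delta>0$; then $a>a'$ because $U\ge L$. Put
\[
i=\Big\lceil\frac{ka^2}{a^2+\omega}\Big\rceil,\qquad j=\Big\lfloor\frac{kb^2}{1-\omega}\Big\rfloor+1,
\]
and define $i',j'$ in the same way from $a',b'$. Then $i+j<tk+2\le s+1$, and likewise $i'+j'<s'+1$. The other requirements follow from \eqref{eq:adm}.

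Next, following \cite{CZ14}, we move the large entries of the tail into the head. Let $R_0=\|h_{-\max(k)}\|_1$. Apply Lemma \ref{lem:split} to $h_{k+1},h_{k+2},\dots$ with the integer $j'$, and let $d<j'$ be the resulting index. Put
\[
f=h_{\max(k+d)},\qquad g=h-f,\qquad R=\|g\|_1,\qquad l=j-d,\qquad l'=j'-d .
\]
Then $\|g\|_\infty\le R/l'$ and $R\le R_0l'/j'\le R_0l/j$. Hence $R\sqrt{j'}\le R_0\sqrt{l'}$ and $R\sqrt j\le R_0\sqrt l$. With $\gamma=(a-a')/(\sqrt l+\sqrt{l'})$, it follows from \eqref{eq:param} that
\begin{equation}\label{eq:gammaR}
\gamma^2R^2\le(1-\omega)R_0^2/k .
\end{equation}

Take $u,u'$ from Lemma \ref{lem:sample}(ii), independent of the $\xi_i$. If $g=0$, take $u=u'=0$. Both are supported in the support of $g$. Define
\[
Z=a\Big(f-h_{\max(k)}+\frac kiS_i\Big)+\gamma\sqrt l\,u,\qquad
W=a'\Big(f-h_{\max(k)}+\frac k{i'}S_{i'}\Big)-\gamma\sqrt{l'}\,u' .
\]
Then $Z$ is $s$-sparse and $W$ is $s'$-sparse. Write $V=\E\|A(u-g)\|_2^2$ and $V'=\E\|A(u'-g)\|_2^2$. The Sampling Lemma gives $lV\le l'V'$ and $l\|u\|_2^2\ge R^2=l'\|u'\|_2^2$. Using \eqref{eq:head}, we obtain
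\begin{align*}
0\le\E Q_L(Z)&\le\|A\,\E Z\|_2^2+\gamma^2lV-La^2\|f\|_2^2-L\gamma^2R^2+a^2(k/i-1)P_{Q_L},\\
0\le\E Q_U(W)&=-\|A\,\E W\|_2^2-\gamma^2l'V'+Ua'^2\|f\|_2^2+U\gamma^2R^2+a'^2(k/i'-1)P_{Q_U}.
\end{align*}
If $k=1$ or $\omega=0$, the last term of each line is absent. Otherwise we are in case (C3), so $s,s'\ge2$ and $P_{Q_L},P_{Q_U}\ge0$. Moreover $P_{Q_L}+P_{Q_U}=(U-L)\|h_{\max(k)}\|_2^2$. In all cases, then, the two last terms sum to at most $\omega(U-L)\|f\|_2^2$.

Add the two lines and use \eqref{eq:gammaR}. With $G=(1-\omega)(U-L)$, the result is
\[
(\Delta+G)\|f\|_2^2\le G\,R_0^2/k+\|A\,\E Z\|_2^2-\|A\,\E W\|_2^2 .
\]
Let $c=a-\gamma\sqrt l=a'+\gamma\sqrt{l'}\in[0,a]$. Then $\E Z=cf+\gamma\sqrt l\,h$ and $\E W=cf-\gamma\sqrt{l'}\,h$, so
\begin{align*}
\|A\,\E Z\|_2^2-\|A\,\E W\|_2^2&=2c(a-a')\langle Af,Ah\rangle+\gamma^2(l-l')\|Ah\|_2^2\\
&\le2a^2\|Af\|_2\|Ah\|_2+a^2\|Ah\|_2^2 .
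\end{align*}
Since $d<s'$, \eqref{eq:blocks} gives $\|Af\|_2^2\le(k/s'+2)U\|f\|_2^2$. We solve the resulting quadratic inequality for $\|f\|_2$, which is at least $\|h_{\max(k)}\|_2$. This proves \eqref{eq:nsp} with
\[
\theta=\sqrt{\frac{G}{G+\Delta}}<1,\qquad C=\frac{2a^2\sqrt{(k/s'+2)U}}{\Delta}+\frac{a}{\sqrt\Delta}.
\]

\medskip\noindent\textbf{3. Conclusion.}
The rest is standard. Let $h=\hat\beta-\beta$, $x=\|h_{\max(k)}\|_2$ and $\sigma=\|\beta_{-\max(k)}\|_1/\sqrt k$. Then $\|Ah\|_2\le\varepsilon+\eta$. From $\|\hat\beta\|_1\le\|\beta\|_1$ and \eqref{eq:mirsky} with $q=1$, we get $\|h_{-\max(k)}\|_1/\sqrt k\le x+2\sigma$. So \eqref{eq:nsp} yields
\[
x\le\frac{C(\varepsilon+\eta)+2\theta\sigma}{1-\theta}.
\]
Also $\|h_{-\max(k)}\|_2^2\le\|h_{-\max(k)}\|_\infty\|h_{-\max(k)}\|_1\le x(x+2\sigma)$. Hence $\|h\|_2\le\sqrt2\,x+\sigma$, which is \eqref{eq:noisy}. Taking $\varepsilon=\eta=\sigma=0$ proves Theorem \ref{th:main}.

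For matrices we use the reduction of \cite{OMFH}. Let $X_*-X=\sum_{i\le\min(m,n)}h_iu_iv_i^T$ be a singular value decomposition, and define $Aw=\M(\sum_iw_iu_iv_i^T)$. Then $L_s^A\ge L_s^\M$ and $U_{s'}^A\le U_{s'}^\M$, so \eqref{eq:nsp} holds for the vector $h$ of singular values. The preceding paragraph now applies with the matrix form of \eqref{eq:mirsky}. \quad$\square$

\subsection{Proof of Theorems \ref{th:sharp} and \ref{th:matrixsharp}}\label{sec:sharp}

Let $\C_t$ be the compact set of points $(a,b,N_1,N_2)\in\R^2\times[0,1]^2$ with $N_1+N_2=1$ such that
\begin{equation}\label{eq:Ct}
a^2\le x_1N_1\quad\text{and}\quad b^2\le x_2N_2\qquad\text{for some }x_1\in[0,1],\ x_2\ge0\text{ with }x_1+x_2\le t .
\end{equation}
For coefficients $w,\mu,\nu,c\ge0$, consider the function
\begin{equation}\label{eq:F}
F(a,b,N_1,N_2)=w(a-b)^2+\mu(N_1-a^2)+\nu N_2-cb^2 .
\end{equation}
Lemma \ref{lem:model} turns such a function into counterexamples for both problems, with isometry constants bounded by the extrema of $F$ on the sets $\C_t$. It remains to choose the coefficients.

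\medskip\noindent\textbf{Part (iii).}
Fix $K>\kappa(t,\tau)$. We first find coefficients such that
\begin{equation}\label{eq:sep}
\max_{\C_\tau}F<K\min_{\C_t}F .
\end{equation}
Let $\Phi=((a-b)^2,\,N_1-a^2,\,N_2,\,-b^2)$. By strict separation, it is enough to show that the compact convex set $K\operatorname{conv}\Phi(\C_t)-\operatorname{conv}\Phi(\C_\tau)$ does not meet $(-\infty,0]^4$.

Suppose that it does. Absorb the weights of the convex combinations, and the factor $K$, into the points. This gives finitely many points $(a_i,b_i,N_{1i},N_{2i})$ satisfying \eqref{eq:Ct} with some $x_{1i},x_{2i}$, and a primed family satisfying \eqref{eq:Ct} with $\tau$ in place of $t$. Put
\[
v_i=(a_i,b_i)^T,\qquad \Sigma=\sum_iv_iv_i^T,\qquad N_1=\sum_iN_{1i},\qquad N_2=\sum_iN_{2i},
\]
and define the primed quantities likewise. Then $N_1+N_2=K$ and $N_1'+N_2'=1$. The matrix $D=\Sigma-\Sigma'$ satisfies
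\begin{equation}\label{eq:moments}
(1,-1)D(1,-1)^T\le0,\qquad N_1-N_1'\le D_{11},\qquad N_2\le N_2',\qquad D_{22}\ge0 .
\end{equation}

We now replace each family by a single point. By \eqref{eq:moments}, $D$ is neither positive definite nor negative definite. Two positive semidefinite matrices can be diagonalized simultaneously by congruence. After doing so for $\Sigma$ and $\Sigma'$, one diagonal entry of their difference is nonnegative and the other is nonpositive. Hence there are $v=(a,b)^T$ and $v'=(a',b')^T$ with
\[
D=vv^T-v'v'^T,\qquad vv^T\preceq\Sigma,\qquad v'v'^T\preceq\Sigma' .
\]
The relation $vv^T\preceq\Sigma$ implies $v=\sum_i\lambda_iv_i$ for some $\lambda_i$ with $\sum_i\lambda_i^2\le1$. By the Cauchy--Schwarz inequality, $(a,b,N_1,N_2)$ satisfies \eqref{eq:Ct} with $x_1=\sum_i\lambda_i^2x_{1i}$ and $x_2=\sum_i\lambda_i^2x_{2i}$. The same holds for the primed point, with $\tau$ in place of $t$.

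From \eqref{eq:moments} we now have
\[
|a|-|a'|\le|b|+|b'|,\qquad N_1-a^2\le N_1'-a'^2,\qquad N_2\le N_2',\qquad |b'|\le|b| .
\]
In particular $1<K\le1+a^2-a'^2$. Thus $|a|>|a'|$, so $b\ne0$, and so $N_2'\ge N_2>0$. Put $N=1-a'^2\ge N_2'$ and $\omega=(N_1'-a'^2)/N\in[0,1)$. Then
\[
N_1\le a^2+\omega N,\qquad N_1'=a'^2+\omega N,\qquad N_2\le N_2'=(1-\omega)N .
\]
So the numbers $|a|,|a'|,|b|,|b'|$, each divided by $\sqrt N$, are admissible together with $\omega$. Therefore
\[
\kappa(t,\tau)\ge\frac{N+a^2}{N+a'^2}=1+a^2-a'^2\ge K,
\]
a contradiction. This proves \eqref{eq:sep}.

The point $(0,0,0,1)$ lies in both $\C_t$ and $\C_\tau$, and $F=\nu$ there. So \eqref{eq:sep} gives $\min_{\C_t}F>0$, and then $\nu>0$. The strict inequality \eqref{eq:sep} survives a small change of $c$ together with a small increase of $t$ and $\tau$. Indeed, for $t'>t$, dividing $(a,b)$ by $\sqrt{t'/t}$ maps $\C_{t'}$ into $\C_t$. Take $m=\lceil\nu k/c\rceil$ if $c>0$, and $m=k^2$ if $c=0$. Then $\nu k/m\to c$ as $k\to\infty$. For all large $k$, Lemma \ref{lem:model} therefore gives counterexamples with $U_{\lceil\tau k\rceil+1}<KL_{\lceil tk\rceil+1}$.

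\medskip\noindent\textbf{Part (ii).}
Let $t,\tau$ satisfy the hypotheses of Proposition \ref{prop:kappa}(iii). Put $a_0=\sqrt{t-1}+\sqrt\tau$ and $\lambda=1/(a_0\sqrt{t-1})$, so that $\lambda\le1$. Choose
\[
w=a_0/\sqrt\tau,\qquad\mu=\nu=1+1/\lambda,\qquad c=0 .
\]
Then $F=w(a-b)^2+\mu(1-a^2)$. On $\C_\tau$ we have $(a-b)^2\le\tau$, so $F\le w\tau+\mu=1+a_0^2$. On $\C_t$ we have $(|a|+\lambda|b|)^2\le x_1+\lambda^2x_2\le1+\lambda^2(t-1)$. By the Cauchy--Schwarz inequality,
\begin{align*}
(1+\lambda)^2a^2&\le\Big(\sqrt{1+\lambda^2(t-1)}+\lambda|a-b|\Big)^2\\
&\le\Big(\lambda+\lambda^3(t-1)+\frac{\lambda^2}{w}\Big)\Big(\frac1\lambda+w(a-b)^2\Big).
\end{align*}
Since $\lambda(t-1)+1/w=1$, the first factor on the right equals $\lambda(1+\lambda)$. The inequality then says $F\ge1$. Thus
\begin{equation}\label{eq:explicit}
\min_{\C_t}F\ge1,\qquad\max_{\C_\tau}F\le1+a_0^2 .
\end{equation}
Now take $t=s/k$ and $\tau=s'/k$, keep $k$ fixed, and let $m\to\infty$ in Lemma \ref{lem:model}.

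\medskip\noindent\textbf{Part (i).}
As in \cite{CZ13}, let $\M$ be the orthogonal projection of $\R^{2k\times2k}$ onto the matrices of trace zero, and let $Av=\M(\diag v)$. Since $(\tr X)^2\le\operatorname{rank}(X)\|X\|_F^2$, both maps have $L_s=1-s/(2k)$ and $U_{s'}=1$. The matrices $I_k\oplus0$ and $0\oplus(-I_k)$ have the same image and the same norm, so recovery fails. \quad$\square$

\subsection{Proof of Proposition \ref{prop:kappa}}

Consider admissible numbers with $d=a-a'>0$, so that $d\le2b$. Let $x_1=a^2/(a^2+\omega)$ and $x_2=b^2/(1-\omega)$. For $0\le\lambda\le1$,
\begin{equation}\label{eq:chain}
(1+\lambda)(a^2-a'^2)=\Big(a+\frac{\lambda d}{2}\Big)^2-\Big(a-d-\frac{\lambda d}{2}\Big)^2\le(a+\lambda b)^2\le(x_1+\lambda^2x_2)(1+a^2).
\end{equation}

(i) Taking $\lambda=1$ gives $1-1/\kappa\le t/2$, which is the stated bound. Suppose equality holds. Along a maximizing sequence, $d\le2\sqrt t$ and the ratio stays away from $1$. So $a$ is bounded, and $d$, $b$ and $1-\omega$ stay away from zero. The left sides in \eqref{eq:adm} are lower semicontinuous, so the supremum is attained.

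At a maximizer, equality in \eqref{eq:chain} forces $a'=b=b'=a/3$, $x_1=3t/4$ and $x_2=t/4$. Hence $t\le4/3$ and $\omega=a^2(4-3t)/(3t)$. The second constraint in \eqref{eq:adm} becomes
\[
\tau\ge\frac{t}{12-8t}+\frac t4=\frac{t(2-t)}{6-4t}.
\]
Conversely, under these conditions the values $a^2=9t/(16-9t)$, $\omega=(12-9t)/(16-9t)$ and $a'=b=b'=a/3$ are admissible and give the ratio $2/(2-t)$.

(ii) In \eqref{eq:chain}, use $x_1+\lambda^2x_2\le1+\lambda^2(t-1)$ with $\lambda=\sqrt{t/(t-1)}-1\le1$. This gives $1/\kappa\ge(\sqrt t-\sqrt{t-1})^2$. Equality is attained at $\omega=0$, $b=b'=\sqrt{t-1}$ and $a=1/a'=\sqrt t+\sqrt{t-1}$.

(iii) The values $\omega=a'=0$, $b=\sqrt{t-1}$, $b'=\sqrt\tau$ and $a=a_0=b+b'$ give $\kappa\ge1+a_0^2$. By \eqref{eq:explicit}, inequality \eqref{eq:sep} can be satisfied for every $K>1+a_0^2$. As shown in Section \ref{sec:sharp}, this produces counterexamples with $U_{\lceil\tau k\rceil+1}<KL_{\lceil tk\rceil+1}$. Theorem \ref{th:main} then forces $\kappa\le K$. \quad$\square$

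\subsection{Proof of Theorem \ref{th:lq}}

Let $t=s/k$ and $\delta=\delta_s^A$. By \eqref{eq:mirsky}, it suffices to rule out a nonzero vector $h$ with
\[
Ah=0,\qquad h_1\ge h_2\ge\dots\ge0,\qquad\sum_{i\le k}h_i^q\ge\sum_{i>k}h_i^q .
\]
The matrix case reduces to the same statement, as in the proof of Theorem \ref{th:matrix}.

If $t\le4/3$, then (C1) holds with $s'=s$. But
\[
\sum_{i\le k}h_i\ge h_k^{1-q}\sum_{i\le k}h_i^q\ge h_k^{1-q}\sum_{i>k}h_i^q\ge\sum_{i>k}h_i,
\]
which contradicts \eqref{eq:nsp}.

Let $t>4/3$. Put $D(v)=\|v\|_2^2-\|Av\|_2^2/(1+\delta)$ and $\rho=2\delta/(1+\delta)<\rho_q(t)<1$. Then $0\le D(v)\le\rho\|v\|_2^2$ for $s$-sparse $v$, and $D(v,h)=\langle v,h\rangle$ for all $v$. Normalize so that $\sum_{i\le k}h_i^2=k$. Then $h_i\le1$ for $i>k$, and $\sum_{i>k}h_i^q\le k$.

Apply Lemma \ref{lem:split} to $h_{k+1},h_{k+2},\dots$ with the integer $s-k$, and let $d$ be the resulting index. Put
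\[
B=\{k+1,\dots,k+d\},\qquad f=h_{\max(k+d)},\qquad g=h-f,\qquad R=\|g\|_1,\qquad l=s-k-d .
\]
We have $R>0$, since a nonzero null vector cannot be $s$-sparse. Let $u=(R/l)\mathbf 1_S$, with $S$ given by Lemma \ref{lem:sample}(i). The form $D$ is nonnegative on each $e_i-e_j$, so the formula for the covariance gives $\E D(u)\ge D(g)$. Therefore
\[
T:=\E D(u,f+u)\ge D(g,h)=\|g\|_2^2,\qquad \E D(f,f+u)=D(f,h)=\|f\|_2^2 .
\]

The orthogonal vectors $f$ and $u$ span a plane of $s$-sparse vectors. On it, $D$ is represented by an operator $\Gamma$ with $0\preceq\Gamma\preceq\rho I$, so $\Gamma^2\preceq\rho\Gamma$. Applied to $f+u$, this reads
\[
\frac{D(f,f+u)^2}{\|f\|_2^2}+\frac{D(u,f+u)^2}{R^2/l}\le\rho\,D(f+u).
\]
Take expectations, use Jensen's inequality, and put $\alpha=T/R>0$. We obtain
\begin{equation}\label{eq:lq}
(1-\rho)\|f\|_2^2+l\alpha^2\le\rho\,\alpha R .
\end{equation}
In particular $\alpha\le R/l$, so $\alpha<h_i\le1$ for $i\in B$.

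Let $P=\sum_ig_i^q\le k-\sum_{i\in B}h_i^q$ and $\bar\alpha=\min\{\alpha,1\}$. H\"older's inequality gives
\[
R^{2-q}\le P\|g\|_2^{2(1-q)}\le P(\alpha R)^{1-q}.
\]
Also $R\le P$. Hence $R\le\bar\alpha^{1-q}P$, and \eqref{eq:lq} becomes
\[
(1-\rho)k+l\alpha^2+\sum_{i\in B}\big((1-\rho)h_i^2+\rho\,\alpha\bar\alpha^{1-q}h_i^q\big)\le\rho k\,\alpha\bar\alpha^{1-q}.
\]
Each of the $d$ summands is at least $\alpha^2$, and $l+d=(t-1)k$. Thus
\[
\rho\ge\frac{1+(t-1)\alpha^2}{1+\alpha\bar\alpha^{1-q}} .
\]
For $\alpha\le1$ the right side is at least $\rho_q(t)$ by definition. For $\alpha>1$ it is at least $t/2\ge\rho_q(t)$, because $(t-1)(\alpha+1)\ge t/2$. Both cases contradict $\rho<\rho_q(t)$.

For sharpness we use a projection, as in \cite{CZ13,CZ14}. Let $\alpha$ attain the minimum defining $\rho_q(t)$, with $\alpha=1$ if $t\le4/3$. Let $h$ consist of $k$ ones followed by $m=\lfloor k\alpha^{-q}\rfloor$ entries equal to $\alpha$. Put $H=\diag h$, $s=\lceil tk\rceil$ and $\rho'=\|h_{\max(s)}\|_2^2/\|h\|_2^2$. Then $\limsup_{k\to\infty}\rho'\le\rho_q(t)$.

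Let $\M$ be $\sqrt{2/(2-\rho')}$ times the orthogonal projection onto $H^\perp$, and let $Av=\M(\diag v)$. By von Neumann's trace inequality, $\langle X,H\rangle^2\le\rho'\|X\|_F^2\|H\|_F^2$ whenever $\operatorname{rank}X\le s$. So both maps have $\delta_s\le\rho'/(2-\rho')$. Finally, $I_k\oplus0$ and $0\oplus(-\alpha I_m)$ have the same image, and $m\alpha^q\le k$. Hence the first of them is not recovered. \quad$\square$

\subsection{Technical Lemmas}\label{sec:lemmas}

\begin{Lemma}\label{lem:split}
Let $g_1\ge g_2\ge\dots\ge0$ be a finite sequence, extended by zeros, and let $j\ge1$ be an integer. Write $\lambda_d=(\sum_{i>d}g_i)/(j-d)$. There is an index $0\le d<j$ such that $g_i>\lambda_d$ for $i\le d$, $g_i\le\lambda_d$ for $i>d$, and $\lambda_d\le\lambda_0$.
\end{Lemma}

\noindent\textbf{Proof of Lemma \ref{lem:split}.}
Take the least $d$ with $g_{d+1}\le\lambda_d$; the value $j-1$ has this property. For $i<d$ we have $g_{i+1}>\lambda_i$, which implies $\lambda_{i+1}<\lambda_i$. All three claims follow. \quad$\square$

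\medskip\noindent\textbf{Proof of Lemma \ref{lem:sample}.}
(i) The numbers $\pi_i$ lie in $[0,1]$ and sum to $l$. By the Schur--Horn theorem they form the diagonal of an orthogonal projection $\Pi$ of rank $l$. The determinantal random set with kernel $\Pi$ has exactly $l$ elements and satisfies $\mathbb P(T\subset S)=\det\Pi_{T,T}$ for every $T$; see \cite{Lyons}. Hence
\[
\Cov(\mathbf 1_S)=\diag(\pi)-(\Pi_{ij}^2)_{i,j}=\sum_{i<j}\Pi_{ij}^2(e_i-e_j)(e_i-e_j)^T,
\]
where we used $\sum_j\Pi_{ij}^2=\pi_i$. The matrix $(\Pi_{ij}^2)$ is positive semidefinite by the Schur product theorem.

(ii) If $g$ is $l$-sparse, take $u=g$ and obtain $u'$ from (i). Otherwise sort $g$ and apply Lemma \ref{lem:split} with $j=l$. Put $\lambda=\lambda_d\in(0,R/l]$ and $l_0=l-d$. Apply (i) to $(g_i)_{i>d}$ with sample size $l_0$, and list the sample in uniformly random order as $\iota_1,\dots,\iota_{l_0}$. Define
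\[
u=g_1e_1+\dots+g_de_d+\lambda e_{\iota_1}+\dots+\lambda e_{\iota_{l_0}} .
\]
Then $\E u=g$. The list of coefficients $(g_1,\dots,g_d,\lambda,\dots,\lambda)$ is deterministic, has sum $R$, and has entries at most $R/l'$. Apply (i) to this list, independently, to select $l'$ of the $l$ terms. Form $u'$ by giving each selected term the coefficient $R/l'$ and deleting the others. Then $\E u'=\E u=g$.

Fix a vector $\phi$. The variables $\phi_{\iota_1},\dots,\phi_{\iota_{l_0}}$ are exchangeable. Let $\bar\phi$, $\sigma^2$ and $\chi$ be their common mean, variance and pairwise covariance, with $\chi=0$ if $l_0=1$. A sum of $j$ of them has variance $V_j=j\sigma^2+j(j-1)\chi$. By the semidefinite inequality in (i),
\[
V_{l_0}\le\sum_{i>d}\pi_i(\phi_i-\bar\phi)^2=l_0\sigma^2,\qquad\text{where }\pi_i=g_i/\lambda .
\]
So $\chi\le0$, and $V_j\ge(j/l_0)V_{l_0}$ for $0\le j\le l_0$.

Let $J$ be the number of selected terms among the last $l_0$. Then $\E J/l_0=l'\lambda/R$. Conditioning on which terms are selected gives
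\[
\Var\langle\phi,u'\rangle\ge\frac{R^2}{l'^2}\,\E V_J\ge\frac{R\lambda}{l'}\,V_{l_0}
=\frac{R}{l'\lambda}\Var\langle\phi,u\rangle\ge\frac{l}{l'}\Var\langle\phi,u\rangle .\quad\square
\]

\begin{Lemma}\label{lem:model}
Let $k,m$ be positive integers, let $w,\mu,\nu\ge0$, and let $F$ be given by \eqref{eq:F} with $c=\nu k/m$. There are a linear map $\M$ and a matrix $A$ for which \eqref{eq:nuc} fails to recover some matrix of rank $k$ and \eqref{eq:l1} fails to recover some $k$-sparse signal. Both satisfy
\[
\min_{\C_t}F\le L_s\le U_s\le\max_{\C_t}F\qquad\text{whenever }1\le s\le tk .
\]
\end{Lemma}

\noindent\textbf{Proof of Lemma \ref{lem:model}.}
Let $P_1=I_k\oplus0$ and $P_2=0\oplus I_m$. For $X\in\R^{(k+m)\times(k+m)}$, put
\[
a=\frac{\tr(XP_1)}{\sqrt k},\qquad b=\frac{\tr(XP_2)}{\sqrt k},\qquad N_1=\|XP_1\|_F^2,\qquad N_2=\|XP_2\|_F^2 .
\]
Define the linear map
\[
\M(X)=\Big(\sqrt w\,(a-b),\ \ \sqrt\mu\,\Big(XP_1-\frac{\tr(XP_1)}{k}P_1\Big),\ \ \sqrt\nu\,\Big(XP_2-\frac{\tr(XP_2)}{m}P_2\Big)\Big).
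\]
Then $\|\M(X)\|_2^2=F(a,b,N_1,N_2)$.

Suppose $\|X\|_F=1$ and $\operatorname{rank}X\le tk$. Let $\Pi$ be the orthogonal projection onto the column space of $X$, and put $x_i=\tr(\Pi P_i)/k$ for $i=1,2$. Then $x_1\le1$ and $x_1+x_2\le t$. Moreover,
\[
\tr(XP_i)^2=\langle\Pi P_i,XP_i\rangle^2\le kx_iN_i .
\]
So $(a,b,N_1,N_2)\in\C_t$, which gives the bounds on $L_s^\M$ and $U_s^\M$.

The matrices $P_1$ and $-(k/m)P_2$ have the same image under $\M$ and the same nuclear norm. Hence $P_1$ is not recovered. Both matrices are diagonal, so $Av=\M(\diag v)$ has the corresponding properties for signals. \quad$\square$

\end{document}
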